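\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tA}{\tilde A}
\newcommand{\tD}{\tilde D}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Covering K3 surfaces by squares of curves]{A short proof that a family of K3 surfaces is covered by squares of curves of genus 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

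\begin{abstract}
Ingalls, Logan and Patashnick proved that the general member of a certain
four-dimensional family of K3 surfaces is covered by the square of a curve of
genus~$7$. We give a short proof, valid in every characteristic other than $2$
and $3$. The surfaces have the equation $y^2=g(x)(x-\phi(t))$, with $g$ and
$\phi$ of degree $3$. The covering comes from intersecting a plane cubic with a
line and taking the product of the three roots. The same formula covers
elliptic surfaces by squares of curves of genus $2n+1$, and the same equation
gives the birational equivalence between the moduli spaces of the curves and of
the K3 surfaces.
\end{abstract}

\maketitle

\section{Statement of results}\label{sec:results}

Kuga and Satake \cite{ks} attached an abelian variety to each polarized complex
K3 surface, and the transcendental cohomology of the surface embeds in the
cohomology of the square of that variety \cite{deligne}. The most concrete way
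to relate a surface to an abelian variety algebraically is to \emph{cover} it
by the square of a curve $C$, that is, to find a dominant rational map to it
from $C\times C$.

Paranjape \cite{paranjape} did this, with curves of genus $5$, for double
planes branched along six lines. Ingalls, Logan and Patashnick \cite{ilp}
adapted his method to a second family of Picard number $16$, with curves of
genus $7$. Floccari \cite{floccari1,floccari2} has since shown that the
Kuga--Satake correspondence is algebraic for countably many families of Picard
number $16$, and the preprint \cite{openai} announces this for all projective
complex K3 surfaces. These later results provide algebraic cycles rather than
coverings. As far as we know, the original proof of the covering theorem of
\cite{ilp} is the only one in the literature.

That proof goes from the curve to the surface. It resolves a quotient of
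$C\times C$ and finds a further involution on it. To recognize the second
quotient, it builds sections from divisors on the square of a plane quartic,
computes their intersection numbers, and shows by the Hodge index theorem that
they descend. A comparison of moduli spaces then shows that the general surface
has been reached. We go from the surface to the curve, and need none of these
steps. There are two parts to the argument:
\begin{enumerate}
\item a normalization of a Weierstrass equation puts the surface in the form
  $y^2=g(x)(x-\phi(t))$ (Lemma~\ref{lem:lattice} and
  Proposition~\ref{prop:equation});
\item the formula for the product of the roots of a cubic gives a solution of
  this equation in the function field of $C\times C$ (Lemma~\ref{lem:vieta}).
\end{enumerate}

Let $k$ be a field in which $6\ne0$. As in \cite[Section~3]{ilp}, the coverings
are constructed over the algebraic closure, so we take $k$ to be algebraically
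closed. Elliptic fibrations come with a zero section $T_0$. We write $\HH$ for
the hyperbolic plane and take root lattices to be negative definite.

\begin{defn}\label{def:special}
A \emph{special fibration} on a K3 surface consists of the following data:
\begin{itemize}
\item an elliptic fibration that has three sections $T_1,T_2,T_3$ of order $2$,
  and whose reducible fibres are one $\tD_4$ and nine $\tA_1$;
\item a section $G$ with $G\cdot T_0=1$ that meets the zero component of the
  $\tD_4$ fibre and misses the zero component of each $\tA_1$ fibre.
\end{itemize}
We write $L_1$ for the lattice spanned by $G$, the $T_i$ and the fibre
components.
\end{defn}

This is the lattice $L_1$ of \cite[Definitions 1.1, 1.6 and 2.1]{ilp}. It is
the whole Picard lattice when $G$ and the $T_i$ generate the Mordell--Weil
group. In the main theorem, ``general'' refers to a dense Zariski open subset
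of the moduli space of $L_1$-polarized K3 surfaces.

\begin{thm}[{\cite[Theorem 1.4]{ilp}}]\label{thm:main}
Let $X$ be general among the K3 surfaces with a primitive embedding
$L_1\hookrightarrow\Pic X$. Then there are a curve $C$ of genus $7$ and a
dominant rational map $C\times C\dashrightarrow X$.
\end{thm}

We deduce this from a statement about explicit surfaces. For a monic separable
cubic polynomial $g$ and a nonconstant $\phi\in k(t)$, let $S_{g,\phi}$ be the
surface
\[
  y^2=g(x)\,\bigl(x-\phi(t)\bigr).
\]

\begin{thm}\label{thm:cover}
Let $\phi$ be separable of degree $n$. Suppose that the curve $v^2=f(\phi(t))$
has genus $1$ for some separable cubic polynomial $f$. Then, for every $g$,
there are a curve $C$ of genus $2n+1$ and a dominant rational map
$C\times C\dashrightarrow S_{g,\phi}$ of degree $8n$.
\end{thm}

The main theorem has a companion in terms of moduli, which we also prove.

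\begin{defn}\label{def:moduli}
Let $\M_K$ be the moduli space of K3 surfaces with a special fibration. Let
$\M_C$ be the moduli space of quadruples $(E,\Delta,\cL,\pi)$, where $E$ is a
curve of genus $1$, $\Delta$ is a reduced effective divisor of degree $4$ on
it, $\cL$ is a square root of $\cO(\Delta)$, and $\pi\colon E'\to E$ is a
connected \'etale cover of degree $3$.
\end{defn}

These are the spaces $\M_{K,1}$ and $\M_C$ of \cite{ilp}, where
$\cL=\cO(2P)$ is recorded by giving the point $P$ up to $2$-torsion. A point of
$\M_C$ determines a curve of genus $7$, namely the pullback to $E'$ of the
double cover of $E$ defined by $(\Delta,\cL)$.

\begin{thm}[{\cite[Theorem 1.8]{ilp}}]\label{thm:moduli}
There is a birational equivalence $\M_C\dashrightarrow\M_K$, explicit in both
directions and defined over the prime field, under which the K3 surface is
covered by the square of the corresponding curve of genus $7$.
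\end{thm}

Several ingredients come from earlier work. The use of addition on an elliptic
curve covered by $C$ goes back to \cite{paranjape}. Our curve $C$ is the one in
\cite[Definitions 3.6 and 3.8]{ilp}. The configuration of curves in
Lemma~\ref{lem:lattice} and the map $\phi$ of degree $3$ also appear there
\cite[Propositions 2.6 and 2.7]{ilp}. The equation of a K3 surface with three
$\tD_4$ fibres as a double plane can be found in \cite[Section~5]{cm}. For
$n=1$ the curve $C$ is bielliptic of genus $3$; the elliptic surface obtained
from its symmetric square was studied by Ikeda \cite[Section~2]{ikeda}, who
computed its $\lambda$-invariant and recovered the curve from it. What we add
is the plane model \eqref{eq:cubic} and the identity \eqref{eq:vieta}, which
let us write the covering down. No result of these papers is assumed.

In Section~\ref{sec:surfaces} we find the equation of the surfaces. In
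Section~\ref{sec:curves} we construct the covering and prove
Theorems~\ref{thm:cover} and~\ref{thm:main}. Section~\ref{sec:moduli}, which is
not needed for the main theorem, contains the proof of
Theorem~\ref{thm:moduli}.

\section{The surfaces in terms of equations}\label{sec:surfaces}

In this section we rewrite $L_1$ so that it displays a second elliptic
fibration, and we normalize the equation of that fibration.

\subsection{Standard facts on K3 surfaces}
The \emph{root lattice} $R$ of an elliptic fibration is spanned by the fibre
components that miss $T_0$. Its Dynkin diagram has one connected component for
each reducible fibre. We use the following facts.

\begin{enumerate}
\item[(F1)] \cite[Section 11]{ss}. On an elliptic K3 surface the height pairing
  \[
    \langle P,Q\rangle=2+P\cdot T_0+Q\cdot T_0-P\cdot Q-\sum\nolimits_v c_v(P,Q)
  \]
  is bilinear in the sections $P,Q$. The term $c_v$ vanishes if $P$ or $Q$
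  meets the zero component of the fibre over $v$. Otherwise $c_v(P,Q)=1/2$ for
  an $\tA_1$ fibre, and $c_v(P,P)=1$ for a $\tD_4$ fibre. A group $M$ of
  sections spans, with the fibre components, a lattice of rank
  $2+\rk R+\rk M$ and discriminant
  $\pm\disc(R)\disc(M/M_{\mathrm{tors}})/|M_{\mathrm{tors}}|^2$.
\item[(F2)] \cite[Chapters 11 and 14]{huybrechts}. If $\HH\subset\Pic X$, then
  $X$ has an elliptic fibration whose root lattice is isometric to the span of
  the roots of $\HH^\perp$.
\item[(F3)] \cite[VI.1.7, Proposition 24]{bourbaki}. If one root lattice is a
  primitive sublattice of another, its Dynkin diagram is an induced subdiagram
  of that of the other.
\item[(F4)] \cite[Lectures III and IV]{miranda}. An elliptic K3 surface has an
  equation $Y^2=Z^3+a_4Z+a_6$, where $a_4,a_6$ are binary forms of degrees
  $8,12$. The orders of vanishing of $(a_4,a_6,4a_4^3+27a_6^2)$ are $(0,0,m)$
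  at a fibre $I_m$ and $(2,3,m+6)$ at a fibre $I_m^*$, for $m>0$. Those of
  $(a_4,a_6)$ are at least $(2,2)$ at a fibre $IV$, at least $(2,3)$ at any
  starred fibre, and at least $(4,5)$ at a fibre $II^*$.
\item[(F5)] \cite[Section 1]{deligne-lift}. The deformation space of a K3
  surface is smooth of dimension $20$, and the locus where a given line bundle
  deforms is cut out by one equation. Hence every component of the moduli space
  of K3 surfaces polarized by a lattice of rank $16$ has dimension at least $4$
  (see \cite[Section~3]{achter} for this space in positive characteristic).
\end{enumerate}

\subsection{The lattice $L_1$}

\begin{lemma}\label{lem:lattice}
The lattice $L_1$ is isometric to $\HH+D_4^3+A_2$.
\end{lemma}

\begin{proof}
Take a special fibration, and write its $\tD_4$ fibre as
$2\Theta+\Theta_0+\dots+\Theta_3$, with zero component $\Theta_0$. For
$i=1,2,3$, let $n_i$ be the number of $\tA_1$ fibres whose zero component $T_i$
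misses. The equation $\langle T_i,T_i\rangle=0$ reads
\[
  n_i=6+4\,T_i\cdot T_0+2\,T_i\cdot\Theta_0 .
\]
The component group of an $\tA_1$ fibre has order $2$, so at least one of
$T_1,T_2,T_3$ meets its zero component. Thus $n_1+n_2+n_3\le18$, and equality
must hold. It follows that $T_i$ misses $T_0$ and $\Theta_0$, and that the nine
zero components can be labelled $Z_{ij}$ ($1\le i,j\le 3$) so that $T_i$ meets
just $Z_{i1},Z_{i2},Z_{i3}$. By translation the $T_i$ are pairwise disjoint and
meet different components of the $\tD_4$ fibre; say $T_i$ meets $\Theta_i$.

Let $G'$ be the inverse of $G$ in the Mordell--Weil group. By (F1) we have
$\langle G,G\rangle=6-9/2=3/2$. The equations $\langle G,T_i\rangle=0$ and
$\langle G,G'\rangle=-3/2$ then give $G\cdot T_i=0$ and $G\cdot G'=1$, and
likewise $G'\cdot T_i=0$. Therefore the sets
\[
  \{\Theta,\ \Theta_0+G+G'\},\qquad
  \{T_i,Z_{i1},Z_{i2},Z_{i3}\}\quad(i=1,2,3),\qquad \{G,G'\}
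\]
span mutually orthogonal sublattices $\HH$, $D_4$, $D_4$, $D_4$, $A_2$ of
$L_1$. Their sum has rank $16$ and discriminant $\pm192$. By (F1), $L_1$ has
rank $16$ and discriminant $\pm4\cdot2^9\cdot\frac32/4^2=\pm192$, so the two
lattices coincide.
\end{proof}

\subsection{The equation}

\begin{prop}\label{prop:equation}
Let $X$ be a K3 surface over an algebraically closed extension of $k$ that
cannot be defined over a subfield of transcendence degree at most $3$ over $k$.
Suppose that $X$ has an elliptic fibration whose Dynkin diagram has an induced
subdiagram $D_4^3+A_2$. Then $X$ is birational to a surface $S_{g,\phi}$ with
\begin{equation}\label{eq:phi}
  \phi(t)=t+\frac at+\frac b{t^2},\qquad b\,(a^3-27b^2)\ne0 .
\end{equation}
The fibration is given by $x$, and the $A_2$ lies over $x=\infty$.
\end{prop}

\begin{proof}
A connected Dynkin diagram has at most one trivalent vertex, so the copies of
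$D_4$ lie in three different fibres, all starred. By (F4) we have
$a_4=g^2\alpha$ and $a_6=g^3\beta$, where $g,\alpha,\beta$ are forms of degrees
$3,2,3$ and $g$ vanishes under these fibres. Choose a coordinate $x$ on the
base so that the $A_2$ lies over $\infty$. Putting $Z=gt$ and $Y=gy$ gives
\[
  y^2=g(x)\,\bigl(t^3+\alpha(x)t+\beta(x)\bigr),
\]
where $g$ is now a separable polynomial of degree $2$ or $3$. We keep it monic
throughout by rescaling $y$.

If the fibre over $\infty$ is one of the three, its diagram contains $D_4+A_2$,
so its type is $I_m^*$ with $m\ge3$, or $II^*$. If not, it is $I_m$ with
$m\ge3$, or $IV$, or starred. By (F4) this leaves two possibilities:
\begin{enumerate}
\item[(i)] $\alpha$ is constant and $\deg\beta\le1$;
\item[(ii)] $\deg\alpha=2$ and $\deg(4\alpha^3+27\beta^2)\le3$.
\end{enumerate}
In case (i), move two roots of $g$ to $0$ and $1$ by an affine change of $x$,
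and scale $t$ so that one of the three coefficients of $\alpha$ and $\beta$ is
$1$. At most three parameters remain, contrary to the hypothesis on $X$.

In case (ii), the homogeneous part of degree $3$ of $t^3+\alpha t+\beta$ has a
linear factor of multiplicity exactly $2$. Adding a multiple of $x$ to $t$, we
make this factor $t$. The cubic becomes $t^3+p_1t^2+p_2t+p_3$, where the $p_i$
are polynomials in $x$ with $\deg p_1=1$, $\deg p_2\le1$ and $\deg p_3\le2$.
Adding a constant to $t$, we make $p_2$ constant. Neither step changes the
discriminant
\[
  p_1^2p_2^2-4p_2^3-4p_1^3p_3+18p_1p_2p_3-27p_3^2 .
\]
Since this has degree at most $3$, the polynomial $p_3$ is constant too. Taking
$-p_1$ as the new coordinate $x$, we obtain
\begin{equation}\label{eq:normal}
  y^2=g(x)\,(t^3-xt^2+at+b).
\end{equation}
The last factor is $-t^2(x-\phi(t))$, and $-t^2$ can be absorbed into $y^2$.

Finally, scale $x$ and $t$ by a common factor so that $g(1)=0$. Then $X$ is
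defined over the algebraic closure of the field generated by $a$, $b$ and the
other roots of $g$. By hypothesis there must be two such roots, and $a,b$ must
be algebraically independent over $k$. So $\deg g=3$ and \eqref{eq:phi} holds.
\end{proof}

\section{The covering in terms of a plane cubic}\label{sec:curves}

Let $f,g,\phi$ be as in Theorem~\ref{thm:cover}, and let $e_1,e_2,e_3$ be the
roots of $g$. Let $E$ and $E'$ be the smooth projective curves of genus $1$
defined by $v^2=f(u)$ and $v^2=f(\phi(t))$. The map $\pi\colon E'\to E$ given
by $u=\phi(t)$ is separable of degree $n$, and hence \'etale.

\subsection{A plane model of $E$}
We first embed $E$ in the plane so that its equation restricts to $g$ on a
coordinate axis.

\begin{cons}\label{cons:cubic}
By interpolation, choose a polynomial $c$ of degree at most $2$ with
$c(e_i)^2=f(e_i)$ for $i=1,2,3$. Let $\kappa$ be its coefficient of $u^2$. Then
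$c^2-f=\ell g$, where $\ell=\kappa^2u+\ell_0$ for a constant $\ell_0$. We have
$\ell\ne0$ because $f$ is not a square. Define the function $h$ on $E$ by
$v=\ell(u)h+c(u)$. The equation $v^2=f(u)$, divided by $\ell$, becomes
\begin{equation}\label{eq:cubic}
  F(u,h):=\ell(u)h^2+2c(u)h+g(u)=0 .
\end{equation}
The homogeneous part of $F$ of top degree is $u(u+\kappa h)^2$.
\end{cons}

The functions $u,h$ generate $k(E)$, and a plane curve of degree at most $3$
and geometric genus $1$ is a smooth cubic. So we may identify $E$ with the
projective cubic \eqref{eq:cubic}. The axis $h=0$ meets it in the three points
$B_i=(e_i,0)$. The line at infinity cuts out $(B)+2(O)$, where $B$ and $O$
correspond to the factors $u$ and $u+\kappa h$; they coincide if $\kappa=0$.
Thus
\begin{equation}\label{eq:div}
  \dv h=(B_1)+(B_2)+(B_3)-(B)-2(O).
\end{equation}
With $O$ as the origin, three points of $E$ are collinear exactly when their
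sum is~$B$.

\begin{lemma}\label{lem:vieta}
Suppose that the line $u=x+mh$ meets $E$ in three distinct affine points
$(u_i,h_i)$. Then
\begin{equation}\label{eq:vieta}
  g(x)=(m+\kappa)^2\,h_1h_2\,(x-u_3).
\end{equation}
\end{lemma}

\begin{proof}
The $h_i$ are the roots of $F(x+mh,h)$, a cubic in $h$ with leading coefficient
$m(m+\kappa)^2$ and constant term $g(x)$. Hence
$g(x)=-m(m+\kappa)^2h_1h_2h_3$, and $-mh_3=x-u_3$.
\end{proof}

\subsection{The curve of genus $2n+1$}
By \eqref{eq:vieta}, we get a point of $S_{g,\phi}$ whenever $h_1$ and $h_2$
are squares and $u_3$ is a value of $\phi$. The last condition holds if the
first two points lift to $E'$, because the third then lifts by the group law.
This tells us which curve to take.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $C$ be the double cover $w^2=h\circ\pi$ of $E'$. By \eqref{eq:div} it has
exactly $4n$ branch points, so it is irreducible of genus $2n+1$. Choose an
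origin of $E'$ above $O$, so that $\pi$ is a homomorphism, and a point $B'$
above $B$.

Let $((P_1,w_1),(P_2,w_2))$ be a general point of $C\times C$, with
$P_1,P_2\in E'$, and put $P_3=B'-P_1-P_2$. The points $\pi(P_i)=(u_i,h_i)$ have
sum $B$, so they lie on a line $u=x+mh$. Explicitly, we set
\begin{equation}\label{eq:map}
\begin{aligned}
  m&=\frac{u_1-u_2}{h_1-h_2}, &\qquad x&=u_1-mh_1,\\
  t&=t(P_3), & y&=(m+\kappa)\,w_1w_2\,(x-u_3).
\end{aligned}
\end{equation}
Since $w_i^2=h_i$ and $u_3=\phi(t)$, Lemma~\ref{lem:vieta} gives
$y^2=g(x)(x-\phi(t))$. So \eqref{eq:map} defines a rational map
$C\times C\dashrightarrow S_{g,\phi}$.

Conversely, fix a general point $(x,t,y)$ of $S_{g,\phi}$. There are two points
$P_3\in E'$ above $t$. For each of them, the line joining $\pi(P_3)$ to $(x,0)$
is a general line of the plane, and meets $E$ in two more points. These have
$2n$ preimages in $E'$. Any one of the preimages can be taken as $P_1$, and it
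determines $P_2$. Finally there are two choices of $w_1$, and for each of them
exactly one choice of $w_2$ gives the right sign of $y$. All these steps are
separable, so the map is dominant of degree $2\cdot2n\cdot2=8n$.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{thm:cover} holds whenever $\phi$ is the map on
$u$-coordinates induced by a separable isogeny of elliptic curves in
Weierstrass form. Cyclic isogenies give the families of elliptic surfaces
treated for all $n$ in \cite[Section~3]{ilp}.
\end{remark}

\subsection{Proof of the main theorem}\label{subsec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be the geometric generic member of a component of the moduli space of
$L_1$-polarized K3 surfaces. If $X$ is defined over an algebraically closed
subfield containing $k$, then so are its line bundles, and hence so is its
moduli point. By (F5), such a subfield has transcendence degree at least $4$
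over $k$. By Lemma~\ref{lem:lattice}, (F2) and (F3), $X$ has an elliptic
fibration whose Dynkin diagram has an induced subdiagram $D_4^3+A_2$.
Proposition~\ref{prop:equation} now shows that $X$ is birational to some
$S_{g,\phi}$ with $\phi$ as in \eqref{eq:phi}. Spreading out this birational
map, we get the same conclusion for all members of a dense open subset of the
component.

It remains to check that such a $\phi$ satisfies the hypothesis of
Theorem~\ref{thm:cover}. It has degree $3$, and is ramified at its double pole
$t=0$ and at the roots of $t^3\phi'(t)=t^3-at-2b$. By \eqref{eq:phi} these are
four distinct points, each with ramification index $2$. As the degree is $3$,
they lie in four different fibres, each of which has one other point, and that
point is unramified. Let $f$ be the monic cubic whose roots are the three
finite branch points. Then $f(\phi(t))$ has odd order exactly at those four
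unramified points. So $v^2=f(\phi(t))$ has genus $1$, and
Theorem~\ref{thm:cover} applies with $n=3$.
\end{proof}

\section{The moduli spaces}\label{sec:moduli}

We prove Theorem~\ref{thm:moduli} by identifying both spaces with the space of
equations.

\begin{defn}
Let $\cP$ be the space of pairs $(g,\phi)$, with $g$ a monic separable cubic
and $\phi$ as in \eqref{eq:phi}, modulo simultaneous scaling of $x$ and $t$.
\end{defn}

The coefficients of $g$, together with $a$ and $b$, make $\cP$ an open subset
of the weighted projective space $\PP(1,2,3,2,3)$.

\subsection{The curves}
The argument about signs in the next proof follows \cite[Section~2.2]{ikeda}
and \cite[Remark~3.7]{ilp}.

\begin{prop}\label{prop:mc}
The points of $\M_C$ correspond bijectively to those of $\cP$. The curve of
genus $7$ attached to a point of $\M_C$ is the curve $C$ of
Section~\ref{sec:curves}.
\end{prop}

\begin{proof}
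Given $(E,\Delta,\cL,\pi)$, single out a point $B$ of $\Delta$ and call the
others $B_1,B_2,B_3$. Take as origin the point $O$ with
$\cL\cong\cO((O)+(B))$. The condition $\cL^2\cong\cO(\Delta)$ says that
$B=B_1+B_2+B_3$, and the four points are distinct exactly when
$B_i\ne\pm B_j$ for $i\ne j$. Translation by $-B_2-B_3$ takes $B_1$ to
$B_1-B_2-B_3$, the other three points to $B_1,-B_2,-B_3$, and $\cL$ to
$\cO((O)+(B_1-B_2-B_3))$. So singling out a different point of $\Delta$ changes
the signs of two of the $B_i$. Negation changes all three signs. Neither
operation changes the isomorphism class of the cover $\pi$. Hence a point of
$\M_C$ amounts to an isogeny $\pi\colon E'\to E$ of degree $3$ together with
three distinct points of $E/{\pm1}$.

The isogeny induces a map $\phi\colon E'/{\pm1}\to E/{\pm1}$ of degree $3$,
branched at the four images of the $2$-torsion points of $E$. Put the images of
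the origins at $\infty$, and the image of the nonzero points of $\ker\pi$ at
$t=0$. This fixes $t$ up to scaling. For each such $t$, exactly one coordinate
on $E/{\pm1}$ puts $\phi$ in the form \eqref{eq:phi}. We take the three points
as the roots of $g$. Conversely, $\phi$ gives back $f$, and so the isogeny, as
in Section~\ref{subsec:main}.

In Construction~\ref{cons:cubic}, the point $O$ is the pole of $u$ and
$u(B_i)=e_i$. Formula \eqref{eq:div} thus reads $\dv h=\Delta-2((O)+(B))$,
which proves the last assertion.
\end{proof}

\subsection{The K3 surfaces}
The passage between the two fibrations below is that of
\cite[Proposition~2.6]{ilp}.

\begin{prop}\label{prop:mk}
For general $(g,\phi)\in\cP$, the function $t$ defines a special fibration on
the minimal model of $S_{g,\phi}$. This gives a bijection between dense open
subsets of $\cP$ and $\M_K$.
\end{prop}

\begin{proof}
We start with the map from $\M_K$ to $\cP$, using the notation of
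Lemma~\ref{lem:lattice}. The divisor $\Theta_0+G+G'$ is a fibre of a second
elliptic fibration, with zero section $\Theta$ and three $\tD_4$ fibres
$2T_i+\Theta_i+\sum_jZ_{ij}$. A smooth rational curve $\Gamma$ on a K3 surface
deforms with its class, because $H^1(\cO(\Gamma))=0$. So a special fibration
deforms with the lattice $L_1$, and by (F5) every component of $\M_K$ has
dimension at least $4$. As in Section~\ref{subsec:main},
Proposition~\ref{prop:equation} gives an equation \eqref{eq:normal} for the
second fibration at a general point of $\M_K$.

This equation is unique up to scaling. Indeed, by the uniqueness of minimal
Weierstrass models, two such equations differ by a substitution
$x\mapsto\rho x+\sigma$, $t\mapsto\rho't+rx+r'$ and a rescaling of $y$. The
cubic terms $t^2(t-x)$ force $r=0$ and $\rho'=\rho$. The absence of terms in
$xt$ and $t^2$ then forces $r'=\sigma=0$. So we have a well-defined point of
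$\cP$.

This point determines the special fibration. The $\Theta_i$ are the zero
components of the four fibres above, so we know the fibre
$2\Theta+\sum\Theta_i$. The sections $T_1,T_2,T_3$ are the double components of
the three $\tD_4$ fibres, and $T_0=T_1+T_2-T_3$ in the group law for any choice
of origin. Lastly, $G$ is one of the two nonzero components over $x=\infty$,
and these are exchanged by negation in the special fibration. Our map is
therefore injective.

It remains to show that the construction in the statement is a right inverse.
Put $N_i=t^2(\phi-e_i)=t^3-e_it^2+at+b$ and
\[
  \xi=\frac{N_1N_2}{t^2}\cdot\frac{x-e_3}{x-\phi},\qquad
  \eta=\frac{N_1N_2N_3}{t^3}\cdot\frac{y}{(x-\phi)^2}.
\]
The equation of $S_{g,\phi}$ becomes
\[
  \eta^2=\xi\,\bigl(\xi+(e_1-e_3)N_2\bigr)\bigl(\xi+(e_2-e_3)N_1\bigr),
\]
since the three factors are obtained from the formula for $\xi$ by permuting
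the indices. Their differences are nonzero constant multiples of
$N_1,N_2,N_3$. For general $(g,\phi)$ this is thus a K3 surface with full
$2$-torsion, nine fibres $I_2$ at the roots of the $N_i$, and a fibre $I_0^*$
at $t=\infty$. The section
\[
  G=\bigl(N_1N_2/t^2,\ N_1N_2N_3/t^3\bigr)
\]
passes through the nine nodes and meets $T_0$ once, at $t=0$. At $t=\infty$ it
has $\xi/t^4=1$, so it meets the zero component. Hence the fibration is
special. The function $x$ has poles along $G$ and $G'$. It also has one along
$\Theta_0$, where $\phi$ is infinite and $(x-e_3)/(x-\phi)$ restricts to the
nonconstant function $\xi/t^4$. So the second fibration is given by $x$, and we
recover $(g,\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
The constructions in Propositions~\ref{prop:mc} and~\ref{prop:mk}, in both
directions, use only field operations and roots of separable polynomials. Their
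results do not depend on the choices made, so they commute with field
automorphisms. Applied to generic points, they therefore give birational
equivalences $\M_C\dashrightarrow\cP\dashrightarrow\M_K$ over the prime field.
The covering is the map \eqref{eq:map}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{achter} J.~Achter, \emph{Arithmetic occult period maps}, Algebr.
  Geom. \textbf{7} (2020); arXiv:1904.04288.

\bibitem{bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres
  IV--VI}, Hermann, Paris, 1968.

\bibitem{cm} A.~Clingher and A.~Malmendier, \emph{On K3 surfaces of Picard rank
  14}, arXiv:2009.09635.

\bibitem{deligne} P.~Deligne, \emph{La conjecture de Weil pour les surfaces
  K3}, Invent. Math. \textbf{15} (1972), 206--226.

\bibitem{deligne-lift} P.~Deligne, \emph{Rel\`evement des surfaces K3 en
  caract\'eristique nulle}, in Surfaces alg\'ebriques, Lecture Notes in Math.
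  868, Springer, 1981, 58--79.

\bibitem{floccari1} S.~Floccari, \emph{Sixfolds of generalized Kummer type and
  K3 surfaces}, arXiv:2210.02948.

\bibitem{floccari2} S.~Floccari, \emph{K3 surfaces associated with varieties of
  generalized Kummer type}, arXiv:2501.02315.

\bibitem{huybrechts} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge
  University Press, 2016.

\bibitem{ikeda} A.~Ikeda, \emph{Bielliptic curves of genus three and the
  Torelli problem for certain elliptic surfaces}, arXiv:1701.06984.

\bibitem{ilp} C.~Ingalls, A.~Logan and O.~Patashnick, \emph{Explicit coverings
  of families of elliptic surfaces by squares of curves}, Math. Z. (2022),
  doi:10.1007/s00209-022-03090-9. Numbering as in arXiv:2009.07807.

\bibitem{ks} M.~Kuga and I.~Satake, \emph{Abelian varieties attached to
  polarized $K_3$-surfaces}, Math. Ann. \textbf{169} (1967), 239--242.

\bibitem{miranda} R.~Miranda, \emph{The basic theory of elliptic surfaces}, ETS
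  Editrice, Pisa, 1989.

\bibitem{openai} OpenAI, \emph{Algebraicity of Kuga--Satake correspondences for
  K3 surfaces}, preprint, October 2026, \url{github.com/openai/math}.

\bibitem{paranjape} K.~Paranjape, \emph{Abelian varieties associated to certain
  K3 surfaces}, Compositio Math. \textbf{68} (1988), 11--22.

\bibitem{ss} M.~Sch\"utt and T.~Shioda, \emph{Elliptic surfaces}, in Algebraic
  geometry in East Asia (Seoul 2008), Adv. Stud. Pure Math. 60, 2010, 51--160.

\end{thebibliography}

\end{document}
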